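\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tw}{\widetilde}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nonselfadjoint Inverse Spectral Problems\\ with Several Diophantine Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

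\begin{document}
\maketitle

\begin{abstract}
For a small non-selfadjoint perturbation of a selfadjoint semiclassical operator in dimension 2, the eigenvalues in a suitable complex window form a superposition of distorted lattices, one for each of finitely many Diophantine tori. We find exactly what this superposition determines, to finite or infinite order, with no knowledge of the unperturbed operator. The quantum Birkhoff normal forms and actions of the individual tori can be recovered apart from one arithmetic obstruction, which does occur. It suffices to know most of the eigenvalues in a window containing arbitrarily slowly growing numbers of them, along one sequence of parameters. As an application, we recover both the metric and the absorption coefficient on a class of analytic surfaces of revolution.
\end{abstract}

\section{Introduction}\label{intro}

Let $P_\epsilon=P+i\epsilon Q$ be an analytic semiclassical operator in dimension 2, with $P$ selfadjoint, and let $p,q$ be the principal symbols of $P,Q$. Suppose that $p^{-1}(0)$ contains Diophantine invariant tori $\Lambda_1,\dots,\Lambda_L$ on which $\Real q$ has a common mean value $F$. Under the hypotheses recalled in Section \ref{assumptions}, Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV} showed that the eigenvalues of $P_\epsilon$ in
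\begin{align}\label{box}
\left\{z\in\mathbf{C} : |\Real z|<h^\delta/C,\ |\Imag z-\epsilon F|<\epsilon h^\delta/C\right\}
\end{align}
form $L$ superposed lattices. Each is obtained by evaluating the quantum Birkhoff normal form (QBNF) of one torus at Bohr--Sommerfeld points.

Hall \cite[Theorem 5.1]{Hall} proved that these eigenvalues determine the QBNF when $L=1$. In that theorem $P$, the torus and the mean of $q$ are given, and the spectrum in (\ref{box}) is known exactly for all small $h$ and a whole range of $\epsilon$. The problem of separating several tori is left aside in \cite[Remark 2.1]{Hall}. It is hard to avoid: on a surface of revolution, for instance, the tori come in pairs. Our goal is to solve this problem, and to do so from much less data.

The idea of reading integral affine geometry from a lattice of eigenvalues goes back to the quantum monodromy of V\~u Ng\d{o}c \cite{VN}, which Phan \cite{Phan} carried over to non-selfadjoint operators. For joint spectra of commuting selfadjoint operators, actions are recovered by Le Floch, Pelayo and V\~u Ng\d{o}c \cite{LPV}. Dauge, Hall and V\~u Ng\d{o}c \cite{DHV} developed a general theory of asymptotic lattices and their labellings, used in the solution of the semitoric inverse problem \cite{LV}. These works treat one lattice at a time, and we know of no earlier inverse result for a superposition. We borrow from them the description of a lattice by a chart, and the observation that changes of chart are integral affine.

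Informally, our main result is as follows; precise statements are Theorem \ref{main} and Corollary \ref{separate}.

\begin{theorem}
Let $\epsilon=h^\gamma$ with $\gamma>0$ fixed. Consider two operators as above with the same $F$, but otherwise unrelated.
\begin{enumerate}
\item Their spectra near $i\epsilon F$ agree modulo $\OO(h^\infty)$ if and only if the lattices of one can be cut into cosets of sublattices and reassembled into the lattices of the other. There is an analogous equivalence at every finite precision.
\item To test this it suffices to take $h=n^{-1/2}$, $n\in\mathbf{N}$, and to compare all but $o(\rho^2)$ of the eigenvalues in rectangles of size $\rho h\times\rho\epsilon h$, for each fixed $\rho$.
\item If $\gamma$ is irrational and neither operator has two commensurable but inequivalent tori, then the QBNF and the actions of every torus are determined, up to the natural changes of variables.
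\end{enumerate}
\end{theorem}

For $L=1$ this contains the theorem of \cite{Hall}. For $L=2$ we exhibit exactly isospectral operators whose tori have inequivalent frequency vectors, so the proviso in the third part cannot be dropped. The main step, Lemma \ref{rigid}, shows that two unrelated lattices can meet locally only along an algebraic curve of bounded degree. Its proof combines polynomial interpolation with the fact that a small integer is zero, in the spirit of Bombieri and Pila \cite{BP}.

We also show that the same data can determine the operator itself.

\begin{theorem}
Consider $-h^2\Delta_g-1+i\epsilon q$ on a simple analytic surface of revolution, with $q$ real, analytic, rotation invariant, and with strictly monotone torus averages. The eigenvalues near $i\epsilon F$ determine the pair $(g,q)$ within this class, up to isometry.
\end{theorem}

See Theorem \ref{surface} for the exact hypotheses. The closest earlier result is that of Zelditch \cite{Zelditch}, who recovers $g$ from the entire Laplace spectrum under a twist condition and simplicity of the length spectrum.

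Section \ref{assumptions} lists the assumptions. In Section \ref{QBNF} we attach a chart to each normal form and discuss the symmetries of charts. Section \ref{asymptotics} states the result of \cite{HSV}. The main theorem is proved in Section \ref{Main}, which ends with examples showing its sharpness, and Section \ref{rev} treats surfaces of revolution.

\section{Assumptions}\label{assumptions}

We work under the hypotheses of \cite[Theorem 1.1]{HSV}. Complete integrability is not required. Throughout, $\gamma>0$ is fixed and $\epsilon=h^\gamma$.

\subsection{Analyticity and general assumptions}

The base $M$ is $\R^2$ or a compact analytic surface. On $\R^2$, $P_\epsilon$ is the Weyl quantization of a symbol holomorphic in a tubular neighborhood of $\R^4$. The symbol is bounded there by an order function $\geq1$, has an expansion in powers of $h$ in this class, and is elliptic near infinity. On a compact surface, $P_\epsilon$ is a semiclassical differential operator, elliptic near infinity, whose coefficients are analytic and have expansions in powers of $h$. In both cases $P$ is formally selfadjoint, and $p^{-1}(0)$ is connected and non-critical.

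\subsection{Assumptions on the classical dynamics}

The surface $p^{-1}(0)$ contains analytic invariant Lagrangian tori $\Lambda_1,\dots,\Lambda_L$. On $\Lambda_j$, the Hamilton field of $p$ is analytically conjugate to $a_j\cdot\partial_x$, where
\[
|a_j\cdot k|\geq C_0^{-1}|k|^{-N_0},\qquad 0\neq k\in\Z^2 .
\]
The mean of $q$ on $\Lambda_j$ is independent of $j$, and $F$ denotes its real part. There are canonical coordinates $(x,\xi)$ with $\Lambda_j=\{\xi=0\}$ and $p=p_j(\xi)+\OO(\xi^\infty)$. Writing $\langle q_j\rangle(\xi)$ for the $x$-average of $q$, we assume that $dp_j(0)=a_j$ and $d\Real\langle q_j\rangle(0)$ are linearly independent.

Finally, we impose the global condition of \cite{HSV}. Remove from $p^{-1}(0)$ the neighborhoods $\{|\xi_1|<\sigma\}$ of the tori. For $\sigma$ in a sequence tending to $0$, the remainder is to be a disjoint union of compact sets $\Omega_\pm(\sigma)$ on which
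\[
\pm\left(\langle\Real q\rangle_{\sigma^{-n_1}}-F\right)\geq\sigma^{n_2}.
\]
Here $n_1,n_2$ are fixed positive integers, and $\langle\cdot\rangle_T$ is the time $T$ flow average with a smooth, compactly supported, nonnegative weight.

Objects belonging to a second operator carry a tilde. The two operators share only the numbers $F$ and $\gamma$.

\section{Quantum Birkhoff normal form}\label{QBNF}

\subsection{Normal forms and charts}

The construction of \cite{HSV} attaches to $\Lambda_j$ a QBNF
\[
P_j^{(\infty)}(\xi,\epsilon,h)=p_j(\xi)+i\epsilon\langle q_j\rangle(\xi)+\OO(\epsilon^2+h),
\]
which is real when $\epsilon=0$. After a change of size $\OO(h^\infty)$, it is smooth in all its variables. Let $S_j\in\R^2$ and $\kappa_j\in\Z^2$ be the actions and Maslov indices of the fundamental cycles of $\Lambda_j$.

We rescale the spectral parameter by
\begin{align}\label{rescale}
w=\left(\Real z,\ \epsilon^{-1}\Imag z-F\right)\in\R^2 ,
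\end{align}
and write $B_\rho=\{|w|\leq\rho h\}$. The rescaled normal form
\[
G_j(\xi,\epsilon,h)=\left(\Real P_j^{(\infty)},\ \epsilon^{-1}\Imag P_j^{(\infty)}-F\right)
\]
is smooth and vanishes at the origin, and $\partial_\xi G_j(0)$ is invertible with first row $a_j$. Let $\xi=\Xi_j(w,\epsilon,h)$ be its local inverse, and put
\begin{align}\label{chart}
I_j(w,\epsilon,h)=\Xi_j(w,\epsilon,h)+\frac{S_j}{2\pi}+\frac{h\kappa_j}{4}.
\end{align}

More generally, a \emph{chart} is a smooth $\R^2$-valued function $I(w,\epsilon,h)$, defined near the origin, with $\partial_wI(0)$ invertible. We write $I_h(w)=I(w,h^\gamma,h)$. For small $h$, $I_h$ is a diffeomorphism on a fixed neighborhood of $0$, and the derivatives of $I_h$ and $I_h^{-1}$ are bounded uniformly in $h$. The \emph{quasi-eigenvalues} of $I$ are the points of this neighborhood at which $I_h(w)\in h\Z^2$.

\subsection{Symmetries and commensurability}\label{symm}

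For $1<N<\infty$, write $I\equiv_N I'$ if $I_h(w)-I'_h(w)=\OO((|w|+h)^N)$. Equivalently, the expansion of the difference in monomials $w^\alpha h^\lambda$, $\lambda\in\mathbf{N}+\gamma\mathbf{N}$, has no terms with $|\alpha|+\lambda<N$. (Here $0\in\mathbf{N}$.) We write $\equiv_\infty$ if this holds for all $N$. When $\gamma$ is irrational, $\equiv_\infty$ means equality of Taylor series in $(w,\epsilon,h)$, and so does not depend on $\gamma$.

Let $1<N\leq\infty$. Two charts are \emph{$N$-commensurable} if
\begin{align}\label{comm}
I'\equiv_N AI+hv,\qquad A\in\GL(2,\Q),\quad v\in\Q^2 ,
\end{align}
and \emph{$N$-equivalent} if moreover $A\in\GL(2,\Z)$ and $v\in\Z^2$. Both are equivalence relations. Since $N>1$, the pair $(A,v)$ is unique, with $A=\partial_wI'(0)\,\partial_wI(0)^{-1}$.

\begin{prop}\label{dict}
Let $\gamma$ be irrational, and let $I,I'$ be the charts \textup{(\ref{chart})} of two tori. Suppose that \textup{(\ref{comm})} holds, and put $\nu=v+(A\kappa-\kappa')/4$. Then $S'=AS$, $a=A^ta'$, and the Taylor series of
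\[
G'(A\xi+h\nu,\epsilon,h)-G(\xi,\epsilon,h)
\]
has no terms $\xi^\alpha\epsilon^mh^n$ with $|\alpha|+\max(\gamma,1)m+n<N$. If $N=\infty$, then as formal series
\[
P'^{(\infty)}(A\xi+h\nu,\epsilon,h)=P^{(\infty)}(\xi,\epsilon,h).
\]
If the coefficients of $h$ in the two normal forms are equal, then $\nu=0$. In that case $\kappa'\equiv A\kappa \bmod 4$ whenever $v\in\Z^2$.
\end{prop}

\begin{proof}
The constant terms in (\ref{comm}) give $S'=AS$. Hence $\Xi'-A\Xi-h\nu$ lies in the ideal of series with no terms of weight $|\alpha|+\max(\gamma,1)m+n<N$. Substituting $w=G(\xi,\epsilon,h)$ preserves this ideal, because $G$ has no constant term. Applying $G'$ then gives the assertion about $G'-G$. In the first component, the terms linear in $\xi$ give $a=A^ta'$. The terms linear in $h$ show that $a'\cdot\nu$ is the difference of the two coefficients of $h$. If this vanishes, then $\nu=0$, since $\nu$ is rational and $a'$ is Diophantine.
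\end{proof}

Now let $\FF$ and $\tw\FF$ be finite families of charts, with repetitions allowed. Divide their union into $N$-commensurability classes, and choose a representative $I^\cc$ in each class $\cc$. A member $I_j\equiv_NA_jI^\cc+hv_j$ of $\cc$ defines a coset of a lattice,
\[
Z_j=\{x\in\Q^2 : A_jx+v_j\in\Z^2\}.
\]
Two members of $\cc$ are $N$-equivalent exactly when their cosets coincide. Define
\begin{align}\label{mult}
m_\cc=\sum_{I_j\in\FF\cap\cc}\mathbf{1}_{Z_j},
\end{align}
and define $\tw m_\cc$ in the same way from $\tw\FF$.

Both functions are periodic under the intersection $\Gamma$ of all the lattices $A_j^{-1}\Z^2$ occurring in $\cc$. Thus $m_\cc=\tw m_\cc$ means that the two families yield the same pieces when each $Z_j$ is cut into cosets of $\Gamma$. This condition does not depend on the representative, and neither does equality of the supports of $m_\cc$ and $\tw m_\cc$.

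\section{Eigenvalue asymptotics}\label{asymptotics}

\begin{theorem}[{\cite[Theorem 1.1]{HSV}}]\label{hsv}
Make the assumptions of Section \ref{assumptions}. Let $0<\delta\leq\gamma$, and let $C$ be large. Then the eigenvalues of $P_\epsilon$ in \textup{(\ref{box})} are given by
\[
P_j^{(\infty)}\left(h\left(k-\frac{\kappa_j}{4}\right)-\frac{S_j}{2\pi},\epsilon,h\right)+\OO(h^\infty),\qquad k\in\Z^2,\quad 1\leq j\leq L .
\]
\end{theorem}

A \emph{matching} of two lists of points is a bijection between a part of one and a part of the other. Let $\Sigma=\Sigma(h)$ be a list of points in $\R^2$. We say that a finite family of charts $\FF$ \emph{describes} $\Sigma$ if, for each $\delta\in(0,1)$, there is a matching of $\Sigma$ with the quasi-eigenvalues of the members of $\FF$ which moves points by $\OO(h^\infty)$ and covers all points of both lists in $\{|w|\leq h^\delta\}$. We say that $\FF$ describes $\Sigma$ \emph{as a set} if each point of either list in this disc is within $\OO(h^\infty)$ of the other list.

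Let $\Sigma$ be the spectrum of $P_\epsilon$ in the variable (\ref{rescale}), listed with algebraic multiplicities. Theorem \ref{hsv} says that $(I_1,\dots,I_L)$ describes $\Sigma$. Multiplicities are needed below only in statements that mention them or involve matchings. In particular, Section \ref{rev} uses only the description as a set.

\section{Main Result}\label{Main}

Call $\HH\subseteq(0,1]$ \emph{admissible} if $\dist(h,\HH)=o(h^2)$ as $h\to0$. The sequence $n^{-1/2}$ is an example.

\begin{theorem}\label{main}
Let $\FF,\tw\FF$ describe $\Sigma,\tw\Sigma$, and let $1<N\leq\infty$. Form the functions \textup{(\ref{mult})} for the $N$-commensurability classes.
\begin{itemize}
\item[\textup{(a)}] Suppose that $m_\cc=\tw m_\cc$ for every $\cc$. Then for every $\rho$ and all small $h$, there is a matching of $\Sigma$ with $\tw\Sigma$ which moves points by $\OO(h^N)$ and covers all their points in $B_\rho$. If $N=\infty$, then $B_\rho$ may be replaced by $\{|w|\leq h^\delta\}$ for any $\delta\in(0,1)$.
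\item[\textup{(b)}] Suppose that $m_\cc\neq\tw m_\cc$ for some $\cc$, and let $\HH$ be admissible. Put $N_1=N$ if $N<\infty$; otherwise let $N_1$ be finite and sufficiently large. Then there are $c,\rho_0>0$ and a sequence $\HH_0\subseteq\HH$ tending to $0$ with the following property. For every $\rho\geq\rho_0$, every $C>0$ and all small $h\in\HH_0$, any matching which moves points by at most $Ch^{N_1}$ omits at least $c\rho^2$ of the points of $\Sigma$ and $\tw\Sigma$ in $B_\rho$.
\item[\textup{(c)}] Both statements hold for descriptions as sets, if $m_\cc,\tw m_\cc$ are replaced by their supports, and a point counts as covered when it lies within the stated distance of the other set.
\end{itemize}
\end{theorem}

In particular, for a given pair of operators and finite $N$, the alternative is decided in the single disc $B_{\rho_0}$, which contains a bounded number of eigenvalues.

We prepare the proof with two results on pairs of charts $I,I'$. Fix $1<N<\infty$, and let $D\geq1$ be the largest integer less than $N$. For $\rho\geq1$ and $C>0$, put $w_k=I_h^{-1}(hk)$ and
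\[
X_h=\left\{k\in\Z^2 : w_k\in B_\rho,\ \dist(I'_h(w_k),h\Z^2)\leq Ch^N\right\}.
\]
Also put $A=\partial_wI'(0)\,\partial_wI(0)^{-1}$ and $\Phi=I'-AI$.

\begin{lemma}\label{rigid}
Suppose that, along a sequence $h\to0$, no nonzero polynomial of degree at most $D$ vanishes on $X_h$. Then $A\in\GL(2,\Q)$ and
\begin{align}\label{const}
\Phi_h(w)-\Phi_h(0)=\OO((|w|+h)^N).
\end{align}
Moreover, along a subsequence,
\begin{align}\label{near}
\dist\left(\Phi_h(0),\,h(\Z^2+A\Z^2)\right)=\OO(h^N).
\end{align}
\end{lemma}

\begin{proof}
Choose $k_h\in X_h$. The sets $X_h-k_h$ are uniformly bounded, so after passing to a subsequence they all equal one set $X\ni0$. For $k\in X_h$, let $k'\in\Z^2$ satisfy $|I'_h(w_k)-hk'|\leq Ch^N$. Then
\begin{align}\label{label}
\Phi_h(w_k)=h(k'-Ak)+\OO(h^N).
\end{align}
Since $\partial_w\Phi(0)=0$, the function $\Phi_h$ varies by $o(h)$ on $B_\rho$. As $N>1$, it follows that
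\[
(k'-k_h')-A(k-k_h)=o(1).
\]
For $x=k-k_h\in X$, the vector $Ax$ is independent of $h$. Hence $Ax\in\Z^2$, and the left side vanishes for small $h$. Because $X$ is not contained in a line, $A$ is rational. Also, $v_h=k'-Ak\in\Z^2+A\Z^2$ is independent of $k\in X_h$.

Consider, for $y$ in any fixed ball,
\[
\varphi_h(y)=\Phi_h\left(I_h^{-1}(hk_h+hy)\right)-hv_h .
\]
Its derivatives of order $D+1$ are $\OO(h^{D+1})=\OO(h^N)$. So it differs by $\OO(h^N)$ from its Taylor polynomial $T_h$ of degree $D$ at $0$. By (\ref{label}), $T_h=\OO(h^N)$ on $X$. Restriction to the fixed set $X$ is injective on polynomials of degree at most $D$, so all coefficients of $T_h$ are $\OO(h^N)$. Thus $\varphi_h=\OO(h^N)$ on every fixed ball, and in particular
\[
\Phi_h(hy)=hv_h+\OO(h^N),\qquad |y|\leq1,
\]
along the subsequence. Taking $y=0$ gives (\ref{near}).

Finally, $\Phi_h(hy)-\Phi_h(0)$ has an asymptotic expansion in the monomials $y^\alpha h^{|\alpha|+\lambda}$. It is $\OO(h^N)$ along a sequence, so the terms with $|\alpha|+\lambda<N$ vanish. This is (\ref{const}).
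\end{proof}

The lemma leaves open the possibility that two lattices of the same shape slide past each other as $h$ varies, and coincide for special values of $h$. The motion of a lattice through the window is also a central difficulty in \cite{DHV}. Admissibility allows us to avoid these values.

\begin{prop}\label{few}
Let a finite family of charts, an admissible set $\HH$ and $1<N<\infty$ be given. There are a sequence $\HH_0\subseteq\HH$ tending to $0$ and a constant $C_1$ such that the following holds. If $I,I'$ belong to the family and are not $N$-commensurable, then for every $\rho\geq1$ and $C>0$,
\[
\#X_h\leq C_1\rho\qquad\text{for all small }h\in\HH_0 .
\]
\end{prop}

\begin{proof}
The set $X_h$ lies in a square of side $\OO(\rho)$. A nonzero polynomial of degree at most $D$ has at most $Dn$ zeros in an $n\times n$ grid \cite{Schwartz}. It therefore suffices to choose $\HH_0$ so that, for each incommensurable pair, the conclusions of Lemma \ref{rigid} cannot all hold along a subsequence of $\HH_0$.

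We need only consider pairs for which $A$ is rational and (\ref{const}) holds. Choose a positive integer $d$ such that $dA$ is integral, and write
\[
b(h)=\frac{d\,\Phi_h(0)}{h}\sim\sum_{\lambda\in\mathbf{N}+\gamma\mathbf{N}}b_\lambda h^{\lambda-1}.
\]
This expansion may be differentiated in $h$. Condition (\ref{near}) implies
\begin{align}\label{nearb}
\dist(b(h),\Z^2)=\OO(h^{N-1}).
\end{align}

Suppose first that $b$ is bounded, so that $b(h)\to b_1$. If (\ref{nearb}) holds along any sequence, then $b_1\in\Z^2$ and $b_\lambda=0$ for $1<\lambda<N$. Together with (\ref{const}), this gives $I'\equiv_NAI+hb_1/d$, which was excluded. Such pairs impose no restriction on $\HH_0$.

For each remaining pair, some component $\beta$ of $b$ has leading term $c_0h^{-\theta}$, with $c_0\neq0$ and $0<\theta\leq1$. On $[\tau,2\tau]$, for small $\tau$, the function $\beta$ is monotone and $|\beta'|\asymp\tau^{-1-\theta}$. For $0<\eta<1/4$, the subset where $\dist(\beta,\Z)\leq2\eta$ consists of $\OO(\tau^{-\theta})$ intervals of length $\OO(\eta\tau^{1+\theta})$. Its measure is therefore $\OO(\eta\tau)$.

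There are finitely many pairs. So for a fixed small $\eta$ and every small $\tau$, some $h'\in[\tau,2\tau]$ satisfies $\dist(\beta(h'),\Z)>2\eta$ for all of them. Choose $h\in\HH$ with $h-h'=o(\tau^2)$. Then $\beta(h)-\beta(h')=o(\tau^{1-\theta})=o(1)$. Letting $\tau\to0$, we obtain a sequence $\HH_0$ on which $\dist(\beta(h),\Z)\geq\eta$ for every remaining pair. This rules out (\ref{nearb}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a class $\cc$ and $x\in\Q^2$, put $w_{\cc,x}=(I^\cc_h)^{-1}(hx)$ whenever this is defined. If $I_j\in\cc$, label the quasi-eigenvalue $(I_j)_h^{-1}(hk)$ by $x=A_j^{-1}(k-v_j)\in Z_j$. In any fixed $B_\rho$, relation (\ref{comm}) shows that this quasi-eigenvalue is $w_{\cc,x}+\OO(h^N)$. For $N=\infty$ the same is true in $\{|w|\leq h^\delta\}$. Thus exactly $m_\cc(x)$ quasi-eigenvalues of $\FF$, and $\tw m_\cc(x)$ of $\tw\FF$, carry the label $(\cc,x)$. Matching quasi-eigenvalues with equal labels proves (a) and its version for sets.

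For (b), note that as $N$ increases the partition into classes becomes finer and eventually stabilizes, while the pairs $(A_j,v_j)$ do not change. We may therefore assume that $N=N_1<\infty$. Take $\HH_0$ from Proposition \ref{few}, applied to $\FF\cup\tw\FF$.

By symmetry we may suppose that $m_\cc(x_0)>\tw m_\cc(x_0)$. Choose $I_j\in\FF\cap\cc$ with $x_0\in Z_j$, and let $\Gamma$ be the common period lattice of Section \ref{symm}. For some $c>0$, all large $\rho$ and small $h$, at least $2c\rho^2$ points $x\in x_0+\Gamma$ have $w_{\cc,x}\in B_{\rho/2}$.

Given $\rho$ and $C$, choose $C_2$ so that each point of $\Sigma$ or $\tw\Sigma$ in $B_{2\rho}$ lies within $C_2h^N$ of the point $w_{\cc',x'}$ given by its label. Apply Proposition \ref{few} to $I_j$ and each chart outside $\cc$. After discarding at most $C_3\rho$ of our points $x$, no quasi-eigenvalue of a chart outside $\cc$ lies within $(C_2+C+1)h^N$ of $w_{\cc,x}$. Here $C_3$ is independent of $\rho$ and $C$, and $h\in\HH_0$ is small.

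All labels occurring in $\cc$ lie in one lattice $d^{-1}\Z^2$. Hence the corresponding points $w_{\cc,x}$ are separated by a constant times $h$, which is much larger than $h^N$. For each remaining $x$, the disc of radius $C_2h^N$ about $w_{\cc,x}$ contains $m_\cc(x_0)$ points of $\Sigma$. The concentric disc of radius $(C_2+C)h^N$ contains at most $\tw m_\cc(x_0)$ points of $\tw\Sigma$. So a point of $\Sigma$ in the smaller disc is unmatched. These discs are disjoint, and $2c\rho^2-C_3\rho\geq c\rho^2$ for large $\rho$. This proves (b).

For sets we may take $m_\cc(x_0)>0=\tw m_\cc(x_0)$. The smaller disc then meets $\Sigma$ and the larger one misses $\tw\Sigma$, which completes the proof of (c).
\end{proof}

We say that $\Sigma$ and $\tw\Sigma$ \emph{agree to order $N$ along $\HH$} if there is a function $e(\rho)=o(\rho^2)$ with the following property. For each $\rho$ and each finite $N_1\leq N$, there is a $C$ such that, for all small $h\in\HH$, at most $e(\rho)$ points of either set in $B_\rho$ are farther than $Ch^{N_1}$ from the other set. This holds with $N=\infty$ if the two sets coincide in $B_{\rho(h)}$, for some $\rho(h)$ tending to infinity arbitrarily slowly.

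\begin{corollary}\label{separate}
Let $\FF,\tw\FF$ consist of $L,\tw L$ charts and describe $\Sigma,\tw\Sigma$ as sets. Suppose that $\Sigma,\tw\Sigma$ agree to order $N$ along an admissible set. Assume one of the following:
\begin{itemize}
\item[\textup{(i)}] within each of the two families, $N$-commensurable charts are $N$-equivalent;
\item[\textup{(ii)}] no two charts of $\FF$ are $N$-commensurable, and $\tw L\leq L$.
\end{itemize}
Then every chart in either family is $N$-equivalent to a chart in the other, and in case \textup{(ii)} we have $\tw L=L$. For irrational $\gamma$, the normal forms, actions and Maslov indices of corresponding tori are related as in Proposition \ref{dict}, with $A\in\GL(2,\Z)$ and $v\in\Z^2$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(c), $m_\cc$ and $\tw m_\cc$ have the same support for every $\cc$. In case (i) each support is a single coset, and equal cosets give equivalent charts. In case (ii), each of the $L$ classes meeting $\FF$ also meets $\tw\FF$. Since $\tw L\leq L$, each contains exactly one member of $\tw\FF$ and there are no other members, so (i) applies.
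\end{proof}

Condition (i) allows tori that are exchanged by a symmetry and have equivalent charts. If multiplicities are also compared, Theorem \ref{main}(b) then determines the number of tori in each class. Two tori are incommensurable as soon as the components of their frequency vectors span different $\Q$-subspaces of $\R$.

We next specialize to the setting of \cite{Hall}.

\begin{corollary}\label{hall}
Suppose that $L=\tw L=1$, that the two operators have the same $P$ and the same torus, and that their QBNFs are computed in the same microlocal model for $P$. Let $\gamma$ be irrational. If the spectra agree to infinite order along an admissible set, then the QBNFs are equal. If $\gamma>1$, the admissible set may be replaced by any sequence tending to $0$.
\end{corollary}

\begin{proof}
We have $\tw a=a$ and $\tw S=S$, and the coefficients of $h$ agree. A rational matrix with $A^ta=a$ is the identity, since $a$ is Diophantine. The first claim now follows from Corollary \ref{separate} and Proposition \ref{dict}.

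In the proof of Proposition \ref{few}, admissibility was used only for pairs with $A$ rational and $b$ unbounded. Here rationality forces $A$ to be the identity, so $\Phi$ vanishes at the origin. If $\gamma>1$, then $\Phi_h(0)=\OO(h)$ and $b$ is bounded.
\end{proof}

The following examples live on $M=\R^2/2\pi\Z^2$. In each, the operators have constant coefficients, the curve $p(\xi)=0$ is connected, and $q$ is invariant under the flow. There are two tori at level $F$, with quadratic irrational frequency ratios, and the assumptions of Section \ref{assumptions} hold.

\begin{remark}[The tori cannot always be separated]
Take $Q=\tw Q=hD_1$, $F=\sqrt{2/3}$, and
\begin{align*}
P&=(hD_1)^2+\left(hD_2+\tfrac h4\right)^2-1,\\
\tw P&=(hD_1)^2+\left(hD_2+\tfrac12hD_1+\tfrac h4\right)^2-1 .
\end{align*}
Fix $k_1\in\Z$. As $k_2$ runs over $\Z$, both $|k_2+\frac14|$ and $|k_2+\frac{k_1}2+\frac14|$ take each of the values $\frac14,\frac34,\frac54,\dots$ exactly once. So $P_\epsilon$ and $\tw P_\epsilon$ are isospectral, with multiplicities, for all $\epsilon$ and $h$. Their frequency vectors at level $F$ are, respectively,
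\[
\tfrac2{\sqrt3}\left(\sqrt2,\pm1\right)\qquad\text{and}\qquad\tfrac2{\sqrt3}\left(\sqrt2\pm\tfrac12,\pm1\right).
\]
The components of these generate different subgroups of $\R$. Hence no torus of the first operator is equivalent, to any order, to a torus of the second.
\end{remark}

\begin{remark}[The condition $o(h^2)$ cannot be replaced by $\OO(h^2)$]
Let $P=-h^2\Delta-1$, $Q=hD_1$ and $F=\sqrt{2/3}$. Obtain $\tw P_\epsilon$ by replacing $hD_1$ with $hD_1+1$. For $h=1/n$, the two operators are conjugate by $e^{inx_1}$. Their charts are
\[
I_\pm=\left(F+w_2,\ \pm\sqrt{1+w_1-(F+w_2)^2}\right),\qquad \tw I_\pm=I_\pm-(1,0).
\]
In a relation (\ref{comm}) between the two families, the linear terms force $A=\mathrm{diag}(1,\pm1)$, and then the constant terms disagree.
\end{remark}

\begin{remark}[No fixed $\rho$ suffices for all operators]
For an integer $r\geq1$ and small $\eta\neq0$, take $Q=\tw Q=hD_1$, $F=0$, and
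\[
P=(-h^2\Delta)^{r+1}+\sqrt2\,hD_1-1,\qquad \tw P=P+\eta\prod_{|j|\leq r}(hD_1-jh).
\]
An eigenvalue in $B_r$ has $|k_1|\leq r$, so the spectra coincide in $B_r$. The charts have the same linear parts but differ in the coefficient of $w_2^{2r+1}$, so they are not $\infty$-commensurable.
\end{remark}

\begin{remark}
Theorem \ref{main} includes rational $\gamma$, such as $\epsilon=h$. In that case the data see the charts only after the substitution $\epsilon=h^\gamma$, and part (a) shows that nothing more can be recovered.
\end{remark}

\section{Surfaces of revolution}\label{rev}

Let $g=ds^2+f(s)^2d\theta^2$, $0\leq s\leq\ell$, be an analytic metric on $S^2$. Assume that $f$ has exactly one critical point $s_0$, with $f''(s_0)<0$, and put $r_0=f(s_0)$. Let $q=q(s)$ be a real-valued analytic function on $S^2$.

For $|\mu|<r_0$, the unit covectors with angular momentum $\mu$ form a regular invariant torus. Let $u(\mu)$ be the mean of $q$ on it. The function $u$ is even and analytic, and extends continuously by $u(\pm r_0)=q(s_0)$. We assume
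\begin{align}\label{mono}
u'(\mu)\neq0,\qquad 0<\mu<r_0 .
\end{align}
For example, $q=\cos^2s$ on the round sphere gives $u=(1-\mu^2)/2$. Put $P_\epsilon=-h^2\Delta_g-1+i\epsilon q$. A level $F=u(\mu_0)$ with $0<\mu_0<r_0$ is carried by the two tori $\mu=\pm\mu_0$.

\begin{theorem}\label{surface}
Let $(g,q)$ and $(\tw g,\tw q)$ be as above, with $F=u(\mu_0)=\tw u(\tw\mu_0)$. Let $\gamma$ be irrational. If $\gamma<1$, assume also that both operators satisfy the assumptions of Section \ref{assumptions} at level $F$. If the spectra agree to infinite order along an admissible set, then there is an isometry from $g$ to $\tw g$ which carries $q$ to $\tw q$.
\end{theorem}

No Diophantine condition is imposed when $\gamma>1$. The use of the $h^2$ term to separate the two halves of the profile follows \cite{Zelditch} and \cite{CdVII}.

On the angular mode $m\neq0$, the operator $-h^2\Delta_g+tq$ is unitarily equivalent to
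\[
-h^2\partial_s^2+V+h^2W+tq,\qquad V=\frac{\mu^2}{f^2},\quad W=\frac{(\sqrt f)''}{\sqrt f},\quad \mu=h|m|.
\]
For real $(\mu,t)$ near $(\mu_0,0)$ this is a single-well problem near energy $1$, with the poles in the classically forbidden region. We use the one-dimensional Bohr--Sommerfeld rule to all orders \cite{CdVBS}. The eigenvalues near $1$ are simple, have spacing comparable to $h$, and equal
\[
\EE\left(\mu,h(n+\tfrac12),t,h\right)+\OO(h^\infty),
\]
uniformly in $(\mu,t)$. Here $\EE$ is smooth and real, and $E=\EE(\mu,J,t,h)$ is obtained by inverting $J=J_0+h^2J_2+\OO(h^3)$, where
\begin{align}
J_0&=\frac1\pi\int(E-V-tq)_+^{1/2}\,ds,\label{J0}\\
J_2|_{t=0}&=-\frac1{24\pi}\,\partial_E^2\int (V')^2(E-V)_+^{-1/2}\,ds-\frac1{2\pi}\int W(E-V)_+^{-1/2}\,ds.\label{J2}
\end{align}
In particular $\EE=H+tU+\OO(t^2+h^2)$, where $H(\mu,J)$ is homogeneous of degree 2 and $U=u(\mu/\sqrt H)$. By (\ref{mono}), $dH$ and $dU$ are linearly independent.

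By Borel's lemma, choose a smooth function whose Taylor series in $\epsilon$ is that of $\EE(\mu,J,i\epsilon,h)-1$. Set it equal to $z$ and solve for real $(\mu,J)$ in terms of $(w,\epsilon,h)$. This gives a chart $I=(\mu,J-h/2)$.

\begin{lemma}\label{onechart}
Under the hypotheses of Theorem \ref{surface}, the single chart $I$ describes the spectrum of $P_\epsilon$ as a set.
\end{lemma}

\begin{proof}
Suppose first that $\gamma>1$. Consider eigenvalues $z$ with $w\to0$, and normalized eigenfunctions $\psi$ in angular modes $m$. Then $hm$ is bounded, and we may assume that $hm\to\mu$. We have
\[
(P-\Real z)\psi=o(h),\qquad (q\psi,\psi)=\epsilon^{-1}\Imag z\to F .
\]
Any semiclassical measure of the sequence is therefore a flow invariant probability measure on the unit covectors of angular momentum $\mu$ \cite[Chapter 5]{Zworski}. Every orbit in this set has time average $u(\mu)$. So $u(\mu)=F$, and $|\mu|=\mu_0$. Thus only modes with $h|m|$ near $\mu_0$ contribute.

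In such a mode, $q$ is bounded and the level spacing is comparable to $h$. So each eigenvalue near $1$ extends to a bounded holomorphic function $\lambda(t)$ for $|t|\leq ch$, and no other eigenvalues appear near $1$. For $|t|\leq\epsilon$, the Taylor polynomial of $\lambda$ of degree $n$ approximates it with error $\OO(h^{(\gamma-1)(n+1)})$. On the real interval $[-\epsilon,\epsilon]$, this polynomial is then equally close to the Taylor polynomial of $\EE$ in $t$. By equivalence of norms on polynomials of degree $n$, the same estimate holds at $t=i\epsilon$. Since $n$ is arbitrary, the lemma follows for $\gamma>1$.

If $\gamma<1$, let $\FF$ be the family given by Theorem \ref{hsv}, which does not depend on $\gamma$. For an auxiliary irrational exponent greater than $1$, both $\FF$ and $I$ describe the spectrum as a set. By Theorem \ref{main}(c) with $N=\infty$, their functions (\ref{mult}) have equal supports. This condition is the same for all irrational exponents. The other direction of Theorem \ref{main}(c) now shows that $I$ describes the spectrum as a set for our $\gamma$.
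\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
By Lemma \ref{onechart} and Corollary \ref{separate}, $\tw I\equiv_\infty AI+hv$ with $A\in\GL(2,\Z)$ and $v\in\Z^2$. Let $e_1,e_2$ be the standard basis, and put $y=(\mu,J)$ and $\nu=v+(e_2-Ae_2)/2$. Then
\begin{align}\label{EE}
\tw\EE(Ay+h\nu,t,h)=\EE(y,t,h)
\end{align}
as formal series at the point $y_0$ corresponding to the torus, with $t=h=0$. The coefficients of $h$ and $th$ give $d\tw H(\nu)=d\tw U(\nu)=0$. Hence $\nu=0$, and $Ae_2\equiv e_2\bmod2$.

\emph{Step 1: $A$ is the identity.} The functions $H,U$ are analytic on the open quadrant $K=\{\mu>0,\,J>0\}$. The curve $H=1$ is the graph of
\[
j(\mu)=\frac1\pi\int\left(1-\frac{\mu^2}{f^2}\right)_+^{1/2}ds,\qquad 0<\mu<r_0 .
\]
We have $j'<0$, $j(0+)=\ell/\pi$ and $j'(0+)=-1$. The last limit holds because each pole contributes $\int_\mu^\infty\mu r^{-1}(r^2-\mu^2)^{-1/2}dr=\pi/2$ to $-\pi j'(0+)$. On the curve, $dH=2(dJ-j'd\mu)/(j-\mu j')$. Using (\ref{mono}) and $u'(0)=0$, we obtain:
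\begin{itemize}
\item[(1)] $\partial_1H>0$, $\partial_2H>0$ and $dU\neq0$ in $K$;
\item[(2)] $dU\to0$ and $\partial_1H/\partial_2H\to1$ as $y\to e_2$ within $K$.
\end{itemize}
The same holds for $\tw H,\tw U$.

Let $K'=A^{-1}K$, with edges $b_i=A^{-1}e_i$. The convex cone $K\cap K'$ contains $y_0$. By (\ref{EE}) and analyticity, $H=\tw H\circ A$ and $U=\tw U\circ A$ throughout it. Comparing (1) and (2) shows that $b_2\notin K$ and $e_2\notin K'$. Since $b_2\equiv e_2$ and $b_1\not\equiv e_2$ modulo 2, either of $b_2\in\partial K$ and $e_2\in\partial K'$ implies $b_2=e_2$.

Suppose that $b_2\neq e_2$. Then $b_2\notin\overline K$ and $e_2\notin\overline{K'}$, so the two edges of $K\cap K'$ are $e_1$ and $b_1$. Hence $b_1=(x_1,x_2)$ and $e_1=\alpha b_1+\beta b_2$, with positive integers $x_1,x_2,\alpha,\beta$. This gives $\beta b_2=(1-\alpha x_1,-\alpha x_2)$, so $\partial_{b_2}H<0$ in $K$ by (1). But $\partial_{b_2}H=(\partial_2\tw H)\circ A>0$ in $K\cap K'$, a contradiction.

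So $b_2=e_2$. Since the cones overlap, $b_1=e_1+ke_2$ for some $k\in\Z$. As $y\to e_2$, the ratio $\partial_{b_1}H/\partial_{b_2}H$ tends to $1+k$ by (2) for $H$, and to $1$ by (2) for $\tw H$. Hence $k=0$.

It follows that $\tw\mu_0=\mu_0$, and that $J_0$ and $J_2$ have the same Taylor series for the two surfaces at $(E,\mu,t)=(1,\mu_0,0)$. From now on we fix $\mu=\mu_0$.

\emph{Step 2: the terms without $h$.} Put $x=f^{-2}\in[x_0,\infty)$, where $x_0=r_0^{-2}$. Let $s_\pm(x)$ be the two inverse branches, and put $n_\pm=|ds_\pm/dx|$. For a function $\phi(s)$, write
\[
\phi^\flat=\phi(s_+)n_++\phi(s_-)n_-,\qquad \Ab\psi(\eta)=\int_{x_0}^\eta\frac{\psi(x)}{\sqrt{\eta-x}}\,dx .
\]
Then
\[
\int\phi\,(E-V)_+^{-1/2}ds=\mu^{-1}(\Ab\phi^\flat)(E/\mu^2).
\]
For analytic $\phi$, this is analytic in $E>\mu^2x_0$.

The function $J_0|_{t=0}$ is analytic and positive for $E>\mu^2x_0$, and tends to $0$ at the endpoint. Hence $\tw x_0=x_0$. Its derivative in $E$ determines $\Ab1^\flat$. For $k\geq1$, (\ref{J0}) gives
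\[
\partial_t^kJ_0|_{t=0}=\frac{(-1)^k}{2\pi\mu}\,\partial_E^{k-1}\left[\Ab(q^k)^\flat(E/\mu^2)\right].
\]
So $\Ab(q^k)^\flat$ is determined up to a polynomial. It tends to $0$ at infinity, because $q$ is bounded and
\[
\Ab1^\flat(\eta)=\pi\eta^{-1/2}\left(j(\sigma)-\sigma j'(\sigma)\right)\big|_{\sigma=\eta^{-1/2}}=\OO(\eta^{-1/2}).
\]
It is therefore determined completely. The Abel transform $\Ab$ is injective, so we know $(q^k)^\flat$ for all $k\geq0$. Thus, for every $x>x_0$, the measure
\begin{align}\label{measure}
n_+(x)\,\delta_{q(s_+(x))}+n_-(x)\,\delta_{q(s_-(x))}
\end{align}
is the same for both surfaces. In particular, so is $n_++n_-$.

\emph{Step 3: the $h^2$ term.} Let $Y=1/n_++1/n_-$. Writing $x_s=dx/ds$, we have
\[
(x_s^2)^\flat=Y,\qquad (x_{ss})^\flat=Y',\qquad W=\frac{5x_s^2}{16x^2}-\frac{x_{ss}}{4x}.
\]
By (\ref{J2}), the difference $R=Y-\tw Y$ satisfies
\begin{align}\label{R}
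\partial_\eta^2\Ab R+\Ab\left(\frac{15R}{4x^2}-\frac{3R'}{x}\right)=0,\qquad\eta>x_0 .
\end{align}
Since $s_0$ is nondegenerate, $Y$ is near $x_0$ a convergent series in odd positive powers of $(x-x_0)^{1/2}$. Its first coefficient is determined by $n_++n_-$, because $n_+/n_-\to1$ at $x_0$. So if $R\not\equiv0$, its leading term is $c(x-x_0)^{k+1/2}$, with $c\neq0$ and $k\geq1$. The first term of (\ref{R}) is then asymptotic to a nonzero multiple of $(\eta-x_0)^{k-1}$, while the second is $\OO((\eta-x_0)^k)$. This is impossible, so $Y=\tw Y$.

Knowing $n_++n_-$ and $Y$, we know the unordered pair $\{n_+,n_-\}$. By analyticity, after possibly reflecting the second surface in $s$, we have $\tw n_\pm=n_\pm$, and hence $\tw f=f$.

If $n_+\not\equiv n_-$, the masses in (\ref{measure}) identify the two atoms wherever $n_+\neq n_-$, so $\tw q=q$. If $n_+\equiv n_-$, the reflection $s\mapsto\ell-s$ is an isometry, and (\ref{measure}) determines the unordered pair $\{q(s),q(\ell-s)\}$. By analyticity, $\tw q$ is then $q$ or its reflection.
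\end{proof}

\end{document}
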